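\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\op}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\ME}{\ensuremath{\mathsf{ME}_\nu}}
\newcommand{\BC}{\mathbf C}
\newcommand{\BA}{\mathbf A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nil}{\varnothing}
\newcommand{\out}{\op{out}}
\newcommand{\tuo}{\op{tuo}}
\newcommand{\coit}{\op{coit}}
\newcommand{\ret}{\op{ret}}
\newcommand{\inl}{\op{inl}}
\newcommand{\inr}{\op{inr}}
\newcommand{\Do}{\op{do}}
\newcommand{\cont}{\op{cont}}
\newcommand{\Stop}{\op{stop}}
\newcommand{\hd}{\op{hd}}
\newcommand{\tl}{\op{tl}}
\newcommand{\gen}{\op{gen}}
\newcommand{\rep}{\op{rep}}
\newcommand{\ev}{\op{ev}}
\newcommand{\leaf}{\op{leaf}}
\newcommand{\dec}{\op{dec}}
\newcommand{\enc}{\op{enc}}
\newcommand{\fam}{\rightsquigarrow}
\newcommand{\brks}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Next}[3]{\op{next}#1\ \op{is}\ \op{rest}#2;\ \op{done}#3}
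\newcommand{\Loop}[2]{\op{init}#1\ \op{unfold}\,\{#2\}}
\allowdisplaybreaks

\title{Nested Corecursion for Side-effecting Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The concurrent metalanguage of Goncharov and Schr\"oder extends a first-order monadic language by a single loop construct for resumptions. Its corecursion theorem reduces guarded systems of tail calls to this construct. We remove the restriction to tail calls. Corecursive calls may be nested in one another, and may occur under sequential composition, parallel composition and any further operators defined in the same format. Such systems have unique solutions in every model, and the solutions are programs of the original language. The underlying result is a solution theorem for abstract GSOS rules of bounded depth over resumptions that assumes neither free algebras nor infinite coproducts. One condition remains, which prevents the results of calls from being fed back into the state of an inner loop; we show that the theorem is false without it. We also show that the equational calculus is undecidable.
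\end{abstract}

\section{Introduction}

A resumption is a computation that proceeds in steps, each of which may have side effects. If the effects are given by a monad $T$~\cite{Moggi91}, then the possibly infinite resumptions with results in $B$ form the final coalgebra of $T(-+B)$. Goncharov and Schr\"oder~\cite{GS} built a small language and an equational calculus \ME{} on this basis. The language has no function types and no inductive types, and its only means of repetition is coiteration. Their corecursion theorem shows that certain systems of mutually corecursive equations can nevertheless be solved, uniquely and by explicit programs. In these systems each call is a \emph{tail call}: after one step, the process continues as $f(x)$, and nothing else remains to be done.

Many processes are not specified in this way. A procedure may post-process the result of a recursive call, run two calls in parallel, or pass one call to another as an argument. The usual semantics of such definitions is by abstract GSOS rules~\cite{TP97,Bartels03,MMS13}. It takes as states the finite terms that record the pending operations, and computes the next step of a term by structural recursion. Neither ingredient is provided in \ME{}, and its models need not come with an object of terms, or even an object of natural numbers. Moreover, the work required for a single step grows without bound as the process runs, and no silent steps may be inserted, since equality of processes is strong bisimilarity.

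We show that coiteration suffices all the same. Our main result (Theorem~\ref{thm:main}) allows calls in arbitrary nested positions, subject to a typing discipline that expresses guardedness and to one condition on inner loops. It holds for the models of~\cite{GS} without further assumptions and has the same conclusion as the theorem proved there, which it contains as a special case. It rests on a GSOS theorem without free algebras (Theorem~\ref{thm:gsos}). One would like to drop the condition on inner loops as well, but this is impossible (Theorem~\ref{thm:sharp}). Finally, we answer the question of decidability raised in~\cite{GS} in the negative (Proposition~\ref{prop:undec}).

\paragraph{Further related work}
The closest results are those of Turi and Plotkin~\cite{TP97}, Bartels~\cite{Bartels03}, and Milius, Moss and Schwencke~\cite{MMS13}. They apply to general behaviour functors, but assume free algebras (see~\cite[Section~2]{MMS13}), countable coproducts, or a given monad of contexts. In a model that has the relevant free algebras, Theorem~\ref{thm:gsos} is an instance of their work. What is new here is that this hypothesis can be removed for resumptions, and hence that the solutions are definable by first-order coiteration. Extensible corecursion in higher-order logic~\cite{BPT15} also uses datatypes of terms, and the guarded $\lambda$-calculus~\cite{CBGB16} solves behavioural differential equations by fixed points at function types. The theory of guarded and unguarded iteration on resumption monads~\cite{Uustalu03,GRSJ18,GRS18} concerns tail calls. Leivant and Ramyaa~\cite{LR12} characterize the primitive corecursive functions on Boolean streams proof-theoretically. Our use of type variables to express guardedness follows Mendler~\cite{Mendler91} and sized types~\cite{HPS96}.

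\section{Resumptions and the Concurrent Metalanguage}

We recall the setting of~\cite{GS}. Over a signature $\Sigma$ of atomic types $W$ and typed function symbols, the types are
\[
A::=W\mid 1\mid A\times A\mid A+A\mid TA\mid T_\nu A .
\]
We put $2=1+1$. Programs are built from variables, function symbols, the usual constructs for products and sums, the monadic constructs $\ret t$ and $\Do x\gets p;\,q$, deadlock $\nil$ and choice $p+q$ at the types $TA$, and the rules
\[
\frac{\Gamma\rhd p:T_\nu B}{\Gamma\rhd\out p:T(T_\nu B+B)}
\qquad
\frac{\Gamma\rhd p:A\qquad\Gamma,x:A\rhd q:T(A+B)}{\Gamma\rhd\Loop{x:=p}{q}:T_\nu B}.
\]
The second construct is a \emph{loop} with \emph{body} $q$ and \emph{state type} $A$. We abbreviate $\ret\inl$ by $\cont$ and $\ret\inr$ by $\Stop$. The program $(\Next{p}{x\mapsto q}{y\mapsto r})$ runs $p$ and continues with $q$ on a result $\inl x$ and with $r$ on a result $\inr y$.

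A \emph{model} consists of the following data, together with an interpretation of $\Sigma$.
\begin{itemize}
\item A category $\BC$ with finite products and binary coproducts, the former distributing over the latter.
\item A strong monad $(T,\eta,(-)^\star)$ on $\BC$ that is \emph{semi-additive}: each $TA$ carries a natural bounded semilattice structure $(\nil,+)$, which is preserved by all $f^\star$ and by the strength in its monadic argument.
\item For each object $B$, a final coalgebra $\out:RB\to H_BRB$ of $H_B=T(-+B)$.
\end{itemize}
We write $\tuo$ for the inverse of $\out$, which is definable, and $\coit(c)$ for the morphism from a coalgebra $c$ to the final one. The type former $T_\nu$ denotes $R$. A loop denotes coiteration of its body, with the context $\Gamma$ carried along unchanged.

\begin{theorem}[Goncharov and Schr\"oder~\cite{GS}]\label{thm:GS}
\begin{enumerate}
\item An equation is derivable in the calculus \ME{} iff it holds in all models.
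\item Let $f_i:A_i\to T_\nu B_i$ be finitely many fresh symbols, with equations
\[
\out f_i(x)=\Do z\gets p_i;\ \op{case}z\op{of}\ \op{inj}_1x_1\mapsto p^i_1;\dots;\op{inj}_{n_i}x_{n_i}\mapsto p^i_{n_i}.
\]
Suppose that no $p_i$ contains a fresh symbol, and that each $p^i_j$ either contains none or has the form $\cont f_l(x_j)$. Then the system has a unique solution in every model, and the solution is given by programs.
\end{enumerate}
\end{theorem}

The types and the programs $x:A\rhd t:B$, taken modulo equality in all models, themselves form a model, the \emph{term model}. A system of equations that has a solution in the term model is therefore solved in all models by one tuple of programs.

\section{A Scheme for Nested Corecursion}

To ensure productivity, a right-hand side should be able to inspect one step of its process arguments, but no step of a corecursive call. We express this by giving calls an opaque type.

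Fix result types $B_1,\dots,B_m$ and fresh atomic types $Y=(Y_1,\dots,Y_m)$, called \emph{type variables}. The variable $Y_s$ stands for processes of type $T_\nu B_s$ that cannot be inspected. Put
\[
X_s=Y_s\times T(Y_s+B_s),
\]
the type of such a process together with its first step. We write $A[Y]$ for a type that may contain the variables. In a model it denotes a functor $\BC^m\to\BC$ built from projections and constants by $\times$, $+$, $T$ and $R$. We call such functors, and tuples of them, \emph{type functors}. The action of $A[Y]$ on morphisms is definable in the language.

\begin{definition}\label{def:scheme}
A \emph{nested corecursive scheme} consists of finitely many fresh function symbols $f_i:A_i[Y]\to Y_{s(i)}$ and programs
\[
x:A_i[X]\ \rhd\ t_i:T(Y_{s(i)}+B_{s(i)})
\]
over $\Sigma$ extended by the $Y_s$ and the $f_j$. Occurrences of the $f_j$ are \emph{calls}. The scheme is \emph{admissible} if every loop whose body contains a call has a state type without type variables.

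Let $P=(RB_1,\dots,RB_m)$. A \emph{solution} in a model is a tuple of morphisms $f_i:A_i[P]\to P_{s(i)}$ such that, with $Y$ interpreted as $P$,
\[
\out\circ f_i=\sem{t_i}\circ A_i[\brks{\id,\out}]\qquad\text{for all }i.
\]
\end{definition}

There is no restriction on the number of calls or on the depth to which they are nested. Arguments of the ordinary types $T_\nu B$ may be inspected at will, and loops without calls are unrestricted.

\begin{theorem}[Nested corecursion]\label{thm:main}
Every admissible nested corecursive scheme has exactly one solution in every model. The solution is given by programs of the concurrent metalanguage that do not depend on the model and can be computed from the scheme. Their defining equations are derivable in \ME.
\end{theorem}

We deduce this from a semantic statement. For a functor $K$ and an algebra $\alpha:KA\to A$, define $\alpha^{(j)}:K^jA\to A$ by $\alpha^{(0)}=\id$ and $\alpha^{(j+1)}=\alpha\circ K\alpha^{(j)}$.

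\begin{theorem}[GSOS without free algebras]\label{thm:gsos}
In any model, let $H=H_{B_1}\times\dots\times H_{B_m}:\BC^m\to\BC^m$, with final coalgebra $P$. Let $K:\BC^m\to\BC^m$ be a type functor, let $d\ge1$, and let $\lambda:KH\to HK^d$ be a natural transformation. Then there is exactly one $b:KP\to P$ such that
\begin{equation}\label{eq:gsos}
\out\circ\, b=Hb^{(d)}\circ\lambda_P\circ K\out .
\end{equation}
\end{theorem}

The proofs are in the appendix, and we indicate the idea here. After $n$ steps, the state of a solution of~\eqref{eq:gsos} is a term of depth $d^n$. There need be no object of all these terms. However, choice and deadlock allow us to store pairs in processes, and after splitting idempotents this yields genuine final coalgebras of streams and of infinite $K$-trees. We represent a term by an infinite tree, to be read down to a specified depth. The depth is not stored as data. It is a formal index, a family of maps from $A$ to $B$ being a single map from $A$ to streams over $B$. The central step (Lemma~\ref{lem:indexed}) shows that resumptions remain final for coalgebras whose transition map depends on this index. This provides an induction principle for the index, and with it the structural recursion that the usual proof takes from free algebras.

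\section{Programming with Nested Corecursion}

We display schemes as equations $\out f_i(x)=t_i$. For an argument $p:X_s$ we write $p$ for its first component and $\out p$ for its second. Schemes can be concatenated, so an operator defined by an admissible scheme may be applied to calls in any later one.

\subsubsection{Tail calls}
The equation
\[
\out\op{emb}(p)=\Next{\out p}{p'\mapsto\cont\op{emb}(p')}{y\mapsto\Stop y}
\]
for $\op{emb}:T_\nu B_s\to Y_s$ has the identity as its only solution. Applying $T(\op{emb}+\id)$ to the call-free branches $p^i_j$ turns a system as in Theorem~\ref{thm:GS}(2) into an admissible scheme with the same solutions.

\subsubsection{Post-processing and sequencing}
Let $E$ be a type without variables, $g:E\times B_1\to B_2$ a program, and $k:E\times B_1\to Y_2$ one of the symbols being defined. We obtain operators $E\times Y_1\to Y_2$ by
\begin{align*}
\out\op{post}_g(e,p)={}&\op{next}\out p\ \op{is}\ \op{rest}p'\mapsto\cont\op{post}_g(e,p');\\
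&\qquad\op{done}y\mapsto\Stop g(e,y),\\
\out\op{seq}_k(e,p)={}&\op{next}\out p\ \op{is}\ \op{rest}p'\mapsto\cont\op{seq}_k(e,p');\\
&\qquad\op{done}y\mapsto\cont k(e,y).
\end{align*}
A right-hand side may thus continue as $\op{seq}_k(e,f(x))$, which gives recursive procedures with local variables and return values. It may also continue as $\op{post}_g(e,f(x))$. In that case arbitrarily many pending applications of $g$ are carried out within the final step.

\subsubsection{Dynamic process creation}
For $B_3=B_1\times B_2$, the interleaving operator of~\cite{GS} can be typed as ${\parallel}:Y_1\times Y_2\to Y_3$. Here $\out(p\parallel q)$ is the sum of
\[
\Next{\out p}{p'\mapsto\cont(p'\parallel q)}{y\mapsto\cont\op{post}_{\id}(y,q)}
\]
and the symmetric term. Given $\op{split}:A\to T(A\times A+B)$ and $g:A\times(B\times B)\to B$, parallel divide and conquer is therefore definable:
\begin{align*}
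\out f(x)={}&\op{next}\op{split}(x)\ \op{is}\ \op{rest}\brks{l,r}\mapsto\cont\op{post}_g(x,f(l)\parallel f(r));\\
&\qquad\op{done}y\mapsto\Stop y .
\end{align*}

\subsubsection{Nested calls}
For $g:B\to B$, the equation
\[
\out w(p)=\Next{\out p}{p'\mapsto\cont w(w(p'))}{y\mapsto\Stop g(y)}
\]
is admissible. Its solution applies $g$ exactly $2^j$ times to a result delivered after $j$ continuation steps.

\section{Limits of the Calculus}\label{sec:limits}

We now give a scheme that is not admissible and cannot be solved. Write $a::p$ for $\tuo(\cont p+\Stop a)$, and call a process of the form $a_0::a_1::\cdots$ a \emph{sequence}. For $u:T(A'+A)$, let $\op{val}u:TA$ run $u$, return a result in $A$, and deadlock on a result in $A'$. Define $\op{suc}u:TA'$ symmetrically. Put
\begin{align*}
\op{first}p&=\op{val}(\out p),\qquad
\op{drop}p=\tuo(\Do p'\gets\op{suc}(\out p);\ \out p'),\\
\op{map}_gp&=\Loop{q:=p}{\op{next}\out q\ \op{is}\ \op{rest}q'\mapsto\cont q';\\
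&\hspace{11em}\op{done}a\mapsto(\Do a'\gets g(a);\ \Stop a')},\\
\op{diag}p&=\Loop{q:=p}{\cont\op{map}_{\ret\circ\op{drop}}(\op{drop}q)\\
&\hspace{11em}+(\Do s\gets\op{first}q;\ a\gets\op{first}s;\ \Stop a)},
\end{align*}
where $g:A\to TA'$. Then $\op{first}(a::p)=\ret a$ and $\op{drop}(a::p)=p$, and $\op{diag}$ takes a sequence of sequences to its diagonal.

Take one result type $B=T_\nu2$, and symbols $h:Y\to Y$ and $D:T_\nu Y\to Y$ with
\begin{equation}\label{eq:bad}
\begin{split}
\out h(p)={}&\Do s\gets\op{val}(\out p);\ q\gets\op{suc}(\out p);\\
&\bigl(\Stop(\op{drop}s)+\cont D(\Loop{y:=q}{\cont h(y)+\Stop y})\bigr),\\
\out D(r)={}&\Stop\op{diag}(\op{map}_{\op{val}\circ\op{snd}}r)+\cont D(\op{map}_{\op{suc}\circ\op{snd}}r).
\end{split}
\end{equation}
This is a nested corecursive scheme over the empty signature. Only the displayed loop violates admissibility.

\begin{theorem}\label{thm:sharp}
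Over the empty signature, no programs solve~\eqref{eq:bad} in the model given by the finite powerset monad on sets. Consequently,~\eqref{eq:bad} has no solution in the term model.
\end{theorem}

So both definability and existence fail in Theorem~\ref{thm:main} if admissibility is omitted. The reason is that every program has a primitive recursive modulus of continuity, whereas~\eqref{eq:bad} forces Ackermannian growth.

Storing data in processes also settles the decision problem.

\begin{proposition}\label{prop:undec}
Derivability of equations in \ME{} is $\Sigma^0_1$-complete, already for closed programs of type $T_\nu2$ over the empty signature.
\end{proposition}

\section{Conclusions and further work}

First-order coiteration on resumptions defines the solutions of all admissible nested corecursive schemes, and finality proves them unique. Admissibility cannot be omitted, although an individual scheme that violates it may of course be solvable. Unlike the proof for tail calls, our proof uses choice and deadlock. It remains to determine which other effects can replace them as a means of storing pairs, and how efficient the solving programs can be made.

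\appendix
\section*{Appendix: Proof details.}

We write composition as juxtaposition.

To prove Theorem~\ref{thm:gsos} we may assume that idempotents split in $\BC$. Indeed, $\BC$ embeds fully and faithfully into its idempotent completion, to which products, coproducts, functors and natural transformations extend, with their equations. To check finality, let $c$ be a coalgebra on $(X,i)$ with results in $(B,e)$, so that $c=T(i+e)\,c\,i$. By finality in $\BC$, $h=\coit(c)$ satisfies $hi=h=(Re)h$. Hence $h$ is the unique coalgebra morphism to $(RB,Re)$. We make this assumption up to the end of the proof of Theorem~\ref{thm:gsos}.

\subsection*{Further final coalgebras.}

For functors $F,F'$ into $\BC$, write $F\preceq F'$ if there are natural transformations $e:F\to F'$ and $r:F'\to TF$ with $re=\eta$. This relation is transitive, and it holds if $F$ is a natural retract of $F'$. It is preserved by $+$, and by $\times$ (run the two maps $r$ in turn). If $F\preceq F'$, then $TF$ is a natural retract of $TF'$, via $r^\star$. Likewise $RF$ is a natural retract of $RF'$, via $\op{map}_r$ from Section~\ref{sec:limits}. Naturally in $A$ and $B$, we have
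\begin{equation}\label{eq:codes}
A\preceq A+B,\qquad A\preceq TA\preceq T(RA+A)\cong RA,\qquad A\times B\preceq T(A+B).
\end{equation}
For the first, deadlock on $B$. For the last, put $e(x,y)=\ret\inl x+\ret\inr y$, and let $r$ run its argument twice, returning $\brks{x,y}$ if the results are $\inl x$ and $\inr y$ in this order, and deadlocking otherwise. Then $re(x,y)$ is the sum of $\ret\brks{x,y}$ and three copies of $\nil$.

\begin{lemma}\label{lem:flat}
Let $U=R(B+2)$. There is a morphism $\dec:U\to R(U+B)$, and for each $c:Z\to T(Z+(Z+B))$ a morphism $h_c:Z\to U$, such that
\[
\dec h_c=R(h_c+\id)\coit(c),\qquad\text{where }\coit(c):Z\to R(Z+B).
\]
Both are natural in $B$, and $h_{c'}k=h_c$ whenever $c'k=T(k+(k+\id))\,c$.
\end{lemma}
\begin{proof}
By~\eqref{eq:codes}, $U+U\cong U\times2\preceq T(U+2)\preceq T(U+(B+2))\cong U$. The embedding sends $\brks{u,i}$ to $\op{tag}(u,i)=\tuo(\cont u+\Stop\inr i)$. Hence
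\[
\kappa=\tuo T(\op{tag}+\inl):\ T(U+(U+B))\cong T(U\times2+B)\to U
\]
has a retraction $\rho$ that is natural in $B$. Put $\dec=\coit(\rho)$.

There is a unique $h=h_c$ with $h=\kappa\,T(h+(h+\id))\,c$. Indeed, its solutions correspond to the $H_{B+2}$-coalgebra morphisms $[h,\op{tag}(h\times\id)]$ from $Z+Z\times2$ to $U$, where the first summand steps by $c$ and $\brks{z,i}$ steps to $\cont\inl z+\Stop\inr i$. Uniqueness gives the last two claims. Finally, $\rho h=T(h+(h+\id))c$ shows that $\dec h$, like $R(h+\id)\coit(c)$, is a coalgebra morphism from $T(\id+(h+\id))c$. \qed
\end{proof}

Call $F:\BC\to\BC$ \emph{codable} if $F\preceq R(-+A)$ for some object $A$.

\begin{lemma}\label{lem:codable}
The identity and the constant functors are codable, and codable functors are closed under $+$, $\times$, and application of $T$ and $R$.
\end{lemma}
\begin{proof}
We first show $RRB\preceq R(B+2)$. Apply Lemma~\ref{lem:flat} to $Z=RRB+RB$, with $c\inl=T(\inl+\inl\inr)\out$ and $c\inr=T(\inr+\inr)\out$. Writing $h_c=[h_1,h_2]$, we get $\dec h_1=R(\inl h_2)$ and $\dec h_2=R\inr$. If $r_1,r_2$ are natural retractions of $R\inl$ and $R\inr$, then $R(r_2\dec)\,r_1\dec$ is a natural retraction of $h_1$.

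By~\eqref{eq:codes}, the identity and constants are codable, and $A$ can always be enlarged by a summand. So it suffices to treat $W=R(X+A)$, as a functor of $X$. We have, in turn,
\begin{gather*}
TW\preceq RW\preceq R(X+A+2),\\
W+2\preceq T\bigl(R(X+A+2)+(X+A+2)\bigr)\cong R(X+A+2),\\
W+W\cong W\times2\preceq T(W+2),\qquad W\times W\preceq T(W+W).
\end{gather*}
This proves the closure properties. \qed
\end{proof}

Call an object $A$ \emph{absorbing} if $\eta_A$ has a retraction. The absorbing objects include all $TA$ and $RA$, and are closed under finite products and retracts. Let $\BA$ be the full subcategory they form.

\begin{lemma}\label{lem:final}
Let $F=(F_1,\dots,F_m):\BC^m\to\BC^m$. Suppose that each functor $X\mapsto F_s(X,\dots,X)$ is codable and preserves absorbing objects. Then $F$ has a final coalgebra, and its components are absorbing.
\end{lemma}
\begin{proof}
Choose codings $(e_s,r_s)$ with a common $A$, and let $U=R(A+2)$. Let $a_s$ be a retraction of $\eta$ at $F_s(U,\dots,U)$. The maps $u_s=a_sr_s\dec$ make $(U,\dots,U)$ an $F$-coalgebra $u$.

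Let $c=(c_s)$ be any $F$-coalgebra on $(X_s)$. Put $X=\sum_sX_s$, with injections $\op{inj}=(\op{inj}_s)$, and $Z=R(X+A)$. Let $\tilde c=[e_sF_s(\op{inj})c_s]_s:X\to Z$. Lemma~\ref{lem:flat}, applied to $T(\id+(\tilde c+\id))\out$, gives $h:Z\to U$ with $\dec h=R(h\tilde c+\id)$. Put $w_c=(h\tilde c\op{inj}_s)_s$. By naturality of $e_s$,
\[
u_s\,h\tilde c\op{inj}_s=a_sr_s\,R(h\tilde c+\id)\,e_sF_s(\op{inj})c_s=a_sr_se_sF_s(w_c)c_s=F_s(w_c)c_s .
\]
So $w_c$ is a coalgebra morphism $c\to u$. For a coalgebra morphism $k:c\to c'$, the last claim of Lemma~\ref{lem:flat}, applied to $R(\sum_sk_s+\id)$, gives $w_{c'}k=w_c$.

We conclude by the standard argument for a cocone on the identity functor. Taking $k=w_u$ shows that $w_u$ is idempotent. Split it as $w_u=ip$ with $pi=\id$, through a coalgebra $v$. Then $pw_c$ is a morphism $c\to v$, and every $k:c\to v$ satisfies $k=p\,w_u\,ik=pw_c$. \qed
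\end{proof}

For absorbing $A$ we thus have a final coalgebra $\brks{\hd,\tl}:SA\to A\times SA$ of \emph{streams}, with inverse $\op{cons}$. This defines a functor $S:\BA\to\BA$. We write $\gen(o,t)=\coit\brks{o,t}$ for $o:Q\to A$ and $t:Q\to Q$. Finality says:
\begin{equation}\label{eq:E}
\text{a map $g:Q\to SA$ with $\tl g=gt$ is determined by $t$ and $\hd g$.}
\end{equation}
Define $\enc:SA\to RA$ by $\out\enc(s)=\cont\enc(\tl s)+\Stop\hd s$. By~\eqref{eq:E}, $\gen(\op{first},\op{drop})\enc=S\eta$. Hence $\enc$ is a split monomorphism, and $STB$ is a natural retract of $RTB$. So $SH_B$ is codable, and it has a final coalgebra by Lemma~\ref{lem:final}.

\subsection*{Families.}

A \emph{family} $u_n:A\fam B$ between absorbing objects is a morphism $\bar u:A\to SB$. The letter $n$ is a formal index. An equation between families means equality of the morphisms into $SB$; it is never established by checking numerical instances. We use the standard stream monad to calculate with families. Put
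\[
\rep=\gen(\id,\id),\qquad\Delta=\gen(\hd\hd,\ \tl S\tl),\qquad\theta_F=\gen(F\hd,F\tl),
\]
of types $A\to SA$, $SSA\to SA$ and $FSA\to SFA$, where $F:\BA\to\BA$ is any functor. These maps are natural by~\eqref{eq:E}. We adopt the following notation.
\begin{itemize}
\item The composite $v_nu_n$ is given by $\Delta\,(S\bar v)\,\bar u$, and $F(u_n)$ by $\theta_F\,F\bar u$. A morphism $f$ is regarded as the \emph{constant} family $\rep f$.
\item For an endomorphism $t$, the family $t^n$ is given by $\gen(\id,t)$.
\item $u_0$ is the morphism $\hd\bar u$. For natural numbers $a\ge0$ and $d\ge1$, the \emph{substitution instances} $u_{n+1}$, $u_{an}$ and $u_{d^n}$ are given by $\tl\bar u$, $r_a\bar u$ and $x_d\bar u$, where
\[
r_a=\gen(\hd,\tl^a),\qquad x_d=\gen(\hd\tl,\,r_d).
\]
\end{itemize}
The defining equations of $r_a$ and $x_d$ say that successive substitutions obey $a\cdot0=0$, $a(n+1)=an+a$, $d^0=1$ and $d^{n+1}=d\cdot d^n$. Also $r_1=\id$ and $r_0=\rep\hd$. A family is determined by $u_0$ and $u_{n+1}$, since $\brks{\hd,\tl}$ is invertible.

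\begin{lemma}\label{lem:fam}
\begin{enumerate}
\item Families form a category, with the finite products of $\BA$. The assignment $u_n\mapsto F(u_n)$ is a functor extending $F$, compatibly with composition of functors. Natural transformations are natural also with respect to families.
\item Substitution preserves constant families, composition and the action of functors.
\item We have $t^0=\id$, $t^{n+1}=t\,t^n=t^nt$, $t^{an}=(t^a)^n$, $F(t^n)=(Ft)^n$ and $u_n=\hd\tl^n\bar u$. If $st=ts$ then $(st)^n=s^nt^n$.
\item If $v_nt=sv_n$ then $v_nt^n=s^nv_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The required equations are
\begin{gather*}
\Delta\rep=\id=\Delta\,S\rep,\qquad\Delta\Delta=\Delta\,S\Delta,\qquad\theta_FF\rep=\rep,\\
\theta_FF\Delta=\Delta\,(S\theta_F)\theta_F,\qquad\theta_{FF'}=\theta_FF\theta_{F'},\qquad(S\phi)\theta_F=\theta_{F'}\phi,
\end{gather*}
where $\phi:F\to F'$ is natural. Each follows from~\eqref{eq:E}, with $t$ applying $\tl$ at every explicit occurrence of $S$ in the domain. In the same way, $\gen(\hd\times\hd,\tl\times\tl)$ is inverse to the canonical map $S(A\times B)\to SA\times SB$.

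(2) Call a natural $r:S\to S$ \emph{uniform} if $r\rep=\rep$, $r\Delta=\Delta\,r\,Sr$ and $r\theta_F=\theta_FFr$ for all $F$. Postcomposition with a uniform $r$ has the stated preservation properties. The identity and $\tl$ are uniform, and so are composites of uniform transformations. If $r$ and $r'$ are uniform, then so is $\gen(\hd r',r)$: the three equations follow from~\eqref{eq:E} with $t=\id$, $t=r\,Sr$ and $t=Fr$. Hence $r_a$ and $x_d$ are uniform.

(3) The equation $t^0=\id$ holds by definition. The next three follow from~\eqref{eq:E} with the maps $t$, $t^a$ and $Ft$, and the fifth from $(S\hd)\gen(\id,\tl)=\id$. If $st=ts$, then $(Ss)\gen(\id,t)=\gen(\id,t)s$. Therefore $g=\Delta\,S\gen(\id,s)\gen(\id,t)$ satisfies $\tl g=g\,st$ and $\hd g=\id$.

(4) The hypothesis says $\bar vt=(Ss)\bar v$, so $(S\bar v)\gen(\id,t)=\gen(\id,Ss)\bar v$. Moreover, $\Delta\gen(\id,Ss)=\Delta\,S\gen(\id,s)$, because both equal $\gen(\hd,\tl Ss)$. \qed
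\end{proof}

We use Lemma~\ref{lem:fam} freely from now on. Fix $B$, and let $H=H_B$ and $P=RB$. Say that $f_n:A\fam P$ \emph{solves} $c_n:A\fam HA$ if
\[
\out f_n=H(f_{n+1})\,c_n .
\]

\begin{lemma}[Indexed coiteration]\label{lem:indexed}
Every family $c_n:A\fam HA$ has a solution $f_n$, and all solutions have the same $f_0$.
\end{lemma}
\begin{proof}
Let $\omega:V\to SHV$ be the final $SH$-coalgebra. Define $\sigma:V\to V$ and $q:V\to P$ by coiteration:
\[
\omega\sigma=(SH\sigma)\tl\omega,\qquad\out q=H(q\sigma)\hd\omega .
\]

\emph{Existence.} Let $w=\coit(\bar c):A\to V$ and $f_n=q\sigma^nw$. Since $\omega\sigma^n=SH(\sigma^n)\tl^n\omega$, we have
\[
\out f_n=H(q\sigma^{n+1})\hd\tl^n(SHw)\,\bar c=H(f_{n+1})\,c_n .
\]

\emph{Uniqueness.} We embed $P$ into $V$, padding with deadlocks, in such a way that a solution becomes an ordinary coalgebra morphism. We use the natural transformations
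\[
z=\op{cons}(\nil,-):ST\to ST,\qquad i=\op{cons}(-,\rep\nil):T\to ST .
\]
Define $\pi,\Theta:V\to V$ by $\omega\pi=(SH\pi)z\omega$ and $\omega\Theta=SH(\Theta\pi)\omega$. Then $\sigma\pi=\id$ by finality. Also $\Theta\pi=\pi\Theta$, since both are coalgebra morphisms from $z(SH\pi)\omega$. Therefore $p=\Theta\coit(i\out):P\to V$ satisfies $\omega p=i\,H(\pi p)\out$. This gives $\out qp=H(q\sigma\pi p)\out=H(qp)\out$, so $qp=\id$. For $p_n=\pi^np$ it gives
\begin{equation}\label{eq:pad}
\omega p_n=z^n\,i\,H(p_{n+1})\out .
\end{equation}

Next we represent the index by a stream that deadlocks everywhere except at position $n$. Let $N=ST1$ and $e=i(\ret\star):1\to N$. For every absorbing $Q$, put
\[
j_n=(z\times\id)^n\brks{e,\id}:Q\fam N\times Q .
\]
For $Q=SHX$, let $M=\gen(o,\tl\times\tl):N\times Q\to STQ$, where $o(k,s)=(\Do y\gets\hd k;\ \ret s)$. By~\eqref{eq:E}, $M(\id\times\tl)=(ST\tl)M$ and $M\brks{\rep\nil,\id}=\rep\nil$. Comparing heads and tails, we obtain
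\[
M(z\times\id)=z\,(ST\tl)\,M,\qquad M\brks{e,\id}=i\eta .
\]
Hence $Mj_n=z^n\,ST(\tl^n)\,i\eta=z^ni\eta\tl^n$. For a family $v_n:A\fam HX$, define the morphism
\[
(v_n)^\flat=S(\hd^\star)\,M\,(\id\times\bar v):\ N\times A\to SHX .
\]
Here $\hd^\star:TSHX\to HX$ preserves $\nil$, so $S(\hd^\star)z=z\,S(\hd^\star)$ and $S(\hd^\star)i=i\hd^\star$. Also, $M$ and $\hd^\star$ are natural in $X$. It follows that
\begin{equation}\label{eq:mask}
(v_n)^\flat j_n=z^ni\,v_n,\qquad((Hg)v_n)^\flat=(SHg)(v_n)^\flat
\end{equation}
for every morphism $g:X\to X'$ of $\BA$.

Now let $f_n$ solve $c_n$, and define $\Phi:N\times A\to V$ by $\omega\Phi=(H(p_{n+1})\out f_n)^\flat$. By~\eqref{eq:pad} and~\eqref{eq:mask}, $\Phi j_n=p_nf_n$. Therefore
\[
\omega\Phi=\bigl(H(p_{n+1}f_{n+1})c_n\bigr)^\flat=\bigl((H\Phi)H(j_{n+1})c_n\bigr)^\flat=(SH\Phi)\bigl(H(j_{n+1})c_n\bigr)^\flat .
\]
So $\Phi$ is the coiteration of a coalgebra that depends only on $c_n$. Hence $f_0=qpf_0=q\Phi j_0$ depends only on $c_n$. \qed
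\end{proof}

\begin{lemma}[Induction]\label{lem:ind}
If $u_n:A\fam B$ and $t:B\to B$ satisfy $u_{n+1}=t\,u_n$, then $u_n=t^nu_0$.
\end{lemma}
\begin{proof}
Let $k:X\times B\to H_BX$ be the natural map $k(x,y)=\cont x+\Stop y$, and put $c_n=k\brks{\id,u_n}$. Suppose that $s_n:A\fam SB$ satisfies $\hd s_n=u_n$ and $\tl s_n=s_{n+1}$. Then $\enc s_n$ solves $c_n$, because
\[
\out\enc s_n=k\brks{\enc s_{n+1},u_n}=H_B(\enc s_{n+1})\,c_n .
\]
Both $\tl^n\bar u$ and $\gen(\id,t)u_n$ are such families $s_n$. Since $\enc$ is monic, Lemma~\ref{lem:indexed} gives $\bar u=\gen(\id,t)u_0$. \qed
\end{proof}

\subsection*{Evaluation of terms.}

The category $\BC^m$ is itself a model, with componentwise structure, so Lemmas~\ref{lem:fam}--\ref{lem:ind} apply to it. We now work in this model. Let $K=TK'$ for a type functor $K':\BC^m\to\BC^m$. By Lemmas~\ref{lem:codable} and~\ref{lem:final}, each absorbing $A$ has a final coalgebra
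\[
\brks{\varepsilon,\gamma}:GA\to A\times KGA .
\]
Thus $G$ is the cofree comonad on $K$. Its comultiplication $\delta$ is determined by $\varepsilon\delta=\id$ and $\gamma\delta=(K\delta)\gamma$. All algebras in this subsection have absorbing carriers.

For an algebra $\alpha:KA\to A$, put
\[
E_\alpha=G(\alpha(K\varepsilon)\gamma)\,\delta:GA\to GA,\qquad\ev^\alpha_n=\varepsilon E_\alpha^n:GA\fam A .
\]
Informally, $E_\alpha$ relabels each node by applying $\alpha$ to the labels of its children, and $\ev^\alpha_n$ evaluates a tree cut off at depth $n$. A \emph{graded homomorphism} from $(A,\alpha)$ to $(A',\beta)$ is a family $h_n:A\fam A'$ with $h_{n+1}\alpha=\beta K(h_n)$. Every homomorphism is a constant graded homomorphism.

\begin{lemma}\label{lem:fold}
\begin{enumerate}
\item For $x:X\to A$, the family $u_n=\ev^\alpha_nGx$ is the only one with $u_0=x\varepsilon$ and $u_{n+1}=\alpha K(u_n)\gamma$.
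\item (Fusion) For a graded homomorphism $h_n$ from $\alpha$ to $\beta$ and every number $a\ge0$,
\[
h_{(a+1)n}\ev^\alpha_n=\ev^\beta_nG(h_{an}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The equations follow from $\varepsilon E_\alpha=\alpha(K\varepsilon)\gamma$ and $\gamma E_\alpha=(KE_\alpha)\gamma$. Conversely, let $u_n$ satisfy them, and put $U_n=G(u_n)\delta$. By naturality and coassociativity of $\delta$, and since $(K\varepsilon)\gamma\delta=\gamma$,
\[
E_\alpha U_n=G\bigl(\alpha(K\varepsilon)\gamma\,G(u_n)\delta\bigr)\delta=G\bigl(\alpha K(u_n)\gamma\bigr)\delta=U_{n+1}.
\]
Lemma~\ref{lem:ind} gives $U_n=E_\alpha^nU_0=E_\alpha^nGx$. Now apply $\varepsilon$.

(2) For $a=0$, apply (1) to $u_n=h_n\ev^\alpha_n$ and the algebra $\beta$. For general $a$, let $\hat\beta=(S\beta)\theta_K$ be the pointwise algebra on $SA'$. The maps $\hd$ and $\tl$ are homomorphisms, and the hypothesis says $\tl\bar h\alpha=\hat\beta K\bar h$. So $\tl^n\bar h$ is a graded homomorphism from $\alpha$ to $\hat\beta$. The case $a=0$ yields
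\[
\tl^n\bar h\ev^\alpha_n=\ev^{\hat\beta}_nG\bar h,\qquad
\tl\ev^{\hat\beta}_n=\ev^{\hat\beta}_nG\tl,\qquad
\hd\ev^{\hat\beta}_n=\ev^\beta_nG\hd .
\]
By Lemma~\ref{lem:fam}(4), the second equation gives $\tl^{an}\ev^{\hat\beta}_n=\ev^{\hat\beta}_nG(\tl^{an})$. Applying $\hd\tl^{an}$ to the first, we obtain
\[
\hd\tl^{(a+1)n}\bar h\ev^\alpha_n=\ev^\beta_nG(\hd\tl^{an}\bar h),
\]
which is the claim. \qed
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:gsos}.}

\emph{Reduction.} We may assume that $K=TK'$ and $\lambda\nil=\nil$. Indeed, given $\lambda':K'H\to HK'^d$, put $K=TK'$ and $\lambda=((He)\lambda')^\star$, where $e:K'^d\to K^d$ is built from $\eta$. Then~\eqref{eq:gsos} reads
\[
\out b=\bigl(H(b\eta)^{(d)}\,\lambda'\,K'\out\bigr)^\star .
\]
So $b\mapsto b\eta$ and $b'\mapsto\tuo(\out b')^\star$ are mutually inverse bijections between the solutions for $\lambda$ and those for $\lambda'$.

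For an algebra $(A,\alpha)$, let $\alpha^H=(H\alpha^{(d)})\lambda_A$, an algebra on $HA$. Equation~\eqref{eq:gsos} says that $\out$ is a homomorphism from $b$ to $b^H$. If $h_n$ is a graded homomorphism from $\alpha$ to $\beta$, then $h_{n+d}\alpha^{(d)}=\beta^{(d)}K^d(h_n)$. By naturality of $\lambda$, $H(h_{dn})$ is then a graded homomorphism from $\alpha^H$ to $\beta^H$.

\smallskip\noindent
\emph{One step of a term.} Let $X$ be an absorbing object with a chosen point $\bot:1\to X$. Define $\iota:KGX\to GX$ and $\leaf:X\to GX$ by
\[
\varepsilon\iota=\bot,\qquad\gamma\iota=\id,\qquad\varepsilon\leaf=\id,\qquad\gamma\leaf=\nil,
\]
and put
\[
\Lambda_n=\ev^{\iota^H}_nGH\leaf:\ GHX\fam HGX .
\]
For any algebra $(A,\alpha)$ and any $x:X\to A$, the family $\ev^\alpha_nGx$ is a graded homomorphism from $\iota$ to $\alpha$, by Lemma~\ref{lem:fold}(1). Fusion for $H(\ev^\alpha_{dn}Gx)$ with $a=0$ therefore gives
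\begin{equation}\label{eq:step}
H(\ev^\alpha_{dn}Gx)\,\Lambda_n=\ev^{\alpha^H}_nGHx .
\end{equation}
Give $P$ the point $\tuo\nil$, and put
\[
c_n=\Lambda_n\,G\out=\ev^{\iota^H}_nG((H\leaf)\out):\ GP\fam HGP .
\]
This is a graded homomorphism from $\iota$ to $\iota^H$, with $c_0=(H\leaf)\out\varepsilon$.

\smallskip\noindent
\emph{Uniqueness.} Let $b$ satisfy~\eqref{eq:gsos}. Fusion for the homomorphism $\out$ and~\eqref{eq:step} give
\[
\out\ev^b_n=\ev^{b^H}_nG\out=H(\ev^b_{dn})\,c_n .
\]
Substituting $d^n$ for $n$, we see that $\ev^b_{d^n}$ solves $c_{d^n}$. By Lemma~\ref{lem:indexed}, $\ev^b_1$ does not depend on $b$. Hence neither does $b=\ev^b_1\iota\,K\leaf$.

\smallskip\noindent
\emph{Existence.} For each number $a\ge0$, let $g^a_n:GP\fam P$ solve $c_{ad^n}$, and put
\[
b=g^1_0\,\iota\,K\leaf .
\]
The constant family $\varepsilon$ solves $c_0$, and $g^1_{n+1}$ solves $c_{d\cdot d^n}$. So $g^0_0=\varepsilon$ and $g^1_1=g^d_0$, by Lemma~\ref{lem:indexed}. We show below that
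\begin{equation}\label{eq:comp}
g^{a+1}_0\,\iota=b\,Kg^a_0\qquad\text{for all }a\ge0 .
\end{equation}
By ordinary induction on $a$, this gives $g^a_0\,\iota^{(a)}K^a\leaf=b^{(a)}$. Since $c_1\iota=\iota^HKc_0$, it follows that
\[
\out b=(Hg^1_1)\,c_1\,\iota\,K\leaf=H\bigl(g^d_0\,\iota^{(d)}K^d\leaf\bigr)\,\lambda\,K\out=(Hb^{(d)})\,\lambda\,K\out,
\]
as required.

\smallskip\noindent
\emph{Proof of~\eqref{eq:comp}.} Call a morphism or family between pointed objects \emph{strict} if it preserves the point. We first claim that every strict family $u_n:X\fam X'$ satisfies
\begin{equation}\label{eq:nat}
HG(u_n)\,\Lambda_{d^n}=\Lambda_{d^n}\,GH(u_n).
\end{equation}
For a strict morphism $x$, the map $Gx$ commutes with $\iota$ and $\leaf$. So $HGx$ is a homomorphism of the algebras $\iota^H$, and fusion gives $(HGx)\Lambda_n=\Lambda_nGHx$. Substitution gives~\eqref{eq:nat} for $x$. In general, write $u_n=\hd\tl^n\bar u$. With the point $\rep\bot$ of $SX'$, the morphisms $\bar u$, $\tl$ and $\hd$ are strict. Lemma~\ref{lem:fam}(4) extends~\eqref{eq:nat} from $\tl$ to $\tl^n$, and the claim follows.

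Give $GP$ the point $\iota\nil$. We have $c_0\iota\nil=\nil$ and $c_{n+1}\iota\nil=\iota^HK(c_n)\nil=\iota^H\nil=\nil$. Hence $c_n\iota\nil=\nil$. It follows that $\out g^a_n\iota\nil=\nil$, so every $g^a_n$ is strict.

Now fix $a$, and consider terms whose leaves are terms. Put
\[
c'_n=\Lambda_n\,G(c_{an}):\ GGP\fam HGGP .
\]
We exhibit two solutions of $c'_{d^n}$. The first uses $\ev^\iota_n:GGP\fam GP$, which flattens a term of terms. Fusion for $c_n$ and~\eqref{eq:step} give
\[
c_{(a+1)n}\ev^\iota_n=\ev^{\iota^H}_nG(c_{an})=H(\ev^\iota_{dn})\,c'_n .
\]
Substituting $d^n$ for $n$ shows that $g^{a+1}_n\ev^\iota_{d^n}$ solves $c'_{d^n}$. The second solution is $g^1_nG(g^a_n)$, because by~\eqref{eq:nat}
\begin{align*}
\out g^1_nG(g^a_n)&=H(g^1_{n+1})\,\Lambda_{d^n}\,G(\out g^a_n)\\
&=H(g^1_{n+1})\,\Lambda_{d^n}\,GH(g^a_{n+1})\,G(c_{ad^n})\\
&=H\bigl(g^1_{n+1}G(g^a_{n+1})\bigr)\,c'_{d^n}.
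\end{align*}
By Lemma~\ref{lem:indexed}, $g^{a+1}_0\ev^\iota_1=g^1_0\,Gg^a_0$. Precompose with $\iota\,K\leaf:KGP\to GGP$. The left side becomes $g^{a+1}_0\iota$. Since $g^a_0$ is strict, the right side becomes $g^1_0\,\iota\,(K\leaf)Kg^a_0=b\,Kg^a_0$. \qed

\subsection*{Proof of Theorem~\ref{thm:main}.}

Fix a model. Let $H$ be as in Theorem~\ref{thm:gsos}, and define the type functor $K$ by
\[
(KY)_s=Y_s+(HY)_s+\textstyle\sum_{s(i)=s}A_i[Y].
\]
A $K$-algebra $b$ on $Y$ consists of maps $u:Y\to Y$ and $v:HY\to Y$, and an interpretation of the symbols $f_i$. Call it \emph{normal} if $u=\id$.

Let $Q,Q'$ be type functors. An assignment of a morphism $\phi_b:QY\to Q'Y$ to each normal algebra $(Y,b)$ is \emph{bounded} if
\[
\phi_b=(Q'b^{(d)})\,\ell_Y
\]
for some $d\ge0$ and some natural transformation $\ell:Q\to Q'K^d$. By normality, $d$ can be increased using the first injection $\mathrm{Id}\to K$. Hence bounded assignments are closed under pairing, copairing and application of type functors. They are closed under composition as well: if $\psi_b=(Q''b^{(e)})\ell'_Y$, then naturality of $\ell'$ gives
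\[
\psi_b\phi_b=(Q''b^{(e+d)})\,\ell'_{K^dY}\,\ell_Y .
\]

We claim that every subterm of every $t_i$ has a bounded interpretation. A program without calls is natural in $Y$. This follows by induction on the program: the symbols of $\Sigma$ have types without variables, and loops preserve naturality by finality. Such a program is thus bounded with $d=0$. Each $f_j$ is bounded with $d=1$. Every construct other than a loop is interpreted by combining the interpretations of its subterms with natural transformations, using composition, pairing, copairing and $T$.

It remains to consider loops. A loop is the composite of its initialization and a map $\op{loop}(q):\Gamma[Y]\times A\to RB'[Y]$ determined by its body $q$. If $q$ has no calls, this map is natural. Otherwise $A$ has no variables, by admissibility. By induction, $q$ then denotes $T(\id_A+B'[b^{(d)}])\,\ell_Y$ for a natural $\ell_Y:\Gamma[Y]\times A\to T(A+B'[K^dY])$. By finality,
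\[
\op{loop}(q)=RB'[b^{(d)}]\op{loop}(\ell_Y),
\]
and $\op{loop}(\ell_Y)$ is natural. This proves the claim.

Consequently there are $d\ge1$ and natural maps $\ell_i:A_i[HY]\to(HK^dY)_{s(i)}$ such that, for all normal $b$,
\begin{equation}\label{eq:norm}
\sem{t_i}_b\,A_i[\brks{v,\id}]=(Hb^{(d)})_{s(i)}\,\ell_i .
\end{equation}
Define $\lambda:KH\to HK^d$ on the three kinds of summands as follows.
\begin{itemize}
\item On $HY$, apply $H$ to the $d$-fold first injection $Y\to K^dY$.
\item On $HHY$, apply $H$ to the second injection $HY\to KY$ followed by $d-1$ first injections.
\item On $A_i[HY]$, use $\ell_i$.
\end{itemize}
Consider equation~\eqref{eq:gsos} for an algebra $b=(u,v,(f_i))$ on $P$. Its first component is $\out u=H(u^d)\out$. By Theorem~\ref{thm:gsos} for the identity functor, this holds iff $u=\id$. Given this, the second component is $\out v=H(v\out)$, which by finality holds iff $v=\tuo$. Given both, by~\eqref{eq:norm} the remaining components are
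\[
\out f_i=\sem{t_i}\,A_i[\brks{\tuo,\id}]\,A_i[\out]=\sem{t_i}\,A_i[\brks{\id,\out}].
\]
So the solutions of the scheme correspond bijectively to those of~\eqref{eq:gsos}, and by Theorem~\ref{thm:gsos} there is exactly one.

Applied to the term model, this gives programs that solve the scheme in every model. Their equations are derivable by Theorem~\ref{thm:GS}(1), so such programs can be found by enumerating derivations. \qed

\subsection*{Proof of Theorem~\ref{thm:sharp}.}

Here $n$ denotes an ordinary natural number. In the finite powerset model, define equivalence relations $\equiv_n$ on each type, becoming finer as $n$ grows. On $1$ take equality, and on products take the componentwise relation. On sums, related elements lie in the same summand and are related there. Two finite sets are related if each element of either is related to an element of the other. On $RA$, let $\sim_{0,n}$ be total, and let $p\sim_{j+1,n}q$ if $\out p$ and $\out q$ are related when $RA$ carries $\sim_{j,n}$ and $A$ carries $\equiv_n$. Let $\equiv_n$ on $RA$ be $\sim_{n,n}$.

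A \emph{modulus} of a map $f$ is a monotone function $\varphi$ with $\varphi(n)\ge n$ such that $x\equiv_{\varphi(n)}y$ implies $f(x)\equiv_nf(y)$. Every program has a primitive recursive modulus. Indeed, the structural maps for products, sums and the monad, including $\nil$ and $+$, have the identity as a modulus, and $\out$ has modulus $n+1$. Composition composes moduli, pairing and copairing take their maximum, and $T$ preserves them. If a coalgebra $c$ has modulus $\varphi$, then induction on $j$ shows that $x\equiv_{\varphi^j(n)}y$ implies $\coit(c)(x)\sim_{j,n}\coit(c)(y)$. So $\coit(c)$ has the modulus $n\mapsto\varphi^n(n)$, which is primitive recursive if $\varphi$ is.

Let $F_0(k)=k+1$ and $F_{j+1}(k)=F_j^k(k)$. This is the fast-growing hierarchy, and $n\mapsto F_n(n)$ is not bounded by any primitive recursive function (see~\cite{Rose84}).

Let $(h,D)$ solve~\eqref{eq:bad}. Regard sequences of bits as functions $\mathbb N\to2$, and say that a process \emph{begins with} the bit sequences $(s_j)_{j<n}$ if it has the form $s_0::\cdots::s_{n-1}::p'$. Induction on $n$ in the equation for $D$ shows that, if each $p_k$ begins with $(s_{k,j})_{j<n}$, then $D(p_0::p_1::\cdots)$ begins with $(k\mapsto s_{k,j}(k))_{j<n}$.

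We claim that, if $p$ begins with $(s_j)_{j<n}$, then $h(p)$ begins with $(s_j\circ F_j)_{j<n}$. This is trivial for $n=0$. For $n+1$, write $p=s_0::q$. Then
\[
h(p)=(s_0\circ F_0)::D(q::h(q)::h^2(q)::\cdots).
\]
By the induction hypothesis, $h^k(q)$ begins with $(s_{j+1}\circ F_j^k)_{j<n}$. So the displayed value of $D$ begins with $(s_{j+1}\circ F_{j+1})_{j<n}$, as claimed.

Now let $s$ and $s'$ be bit sequences that first differ at position $F_n(n)$, and let $p=s::s::\cdots$ and $p'=s'::s'::\cdots$. Then $p\equiv_{F_n(n)}p'$. The entries of $h(p)$ and $h(p')$ at position $n$ differ in bit $n$, so $h(p)\not\equiv_{n+1}h(p')$. Every modulus $\varphi$ of $h$ thus satisfies $\varphi(n+1)>F_n(n)$ for all $n$, and $h$ is not given by a program. \qed

\subsection*{Proof of Proposition~\ref{prop:undec}.}

Derivability is recursively enumerable. For hardness we use two classical facts~\cite{Rogers67}: there are effectively inseparable recursively enumerable sets $I,J\subseteq\mathbb N$, and every recursively enumerable set that contains $I$ and is disjoint from $J$ is creative, hence $\Sigma^0_1$-complete. Take a counter machine that outputs $\top$ on inputs in $I$ and $\bot$ on inputs in $J$.

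Represent counter values in $T_\nu1$ by $\underline0=\tuo(\Stop\star)$ and $\underline{k+1}=\tuo(\cont\underline k)$. Then $\out\underline0=\Stop\star$ and $\out\underline{k+1}=\cont\underline k$, so increment, decrement and zero test are programs that have no effects on numerals. Hence there is a loop body that, on each encoded configuration, equals either $\cont$ of the next configuration or $\Stop$ of the output. Let $p_k:T_\nu2$ be this loop started on input $k$. If the machine halts with output $y$, then $p_k=(\tuo\circ\cont)^j(\tuo(\Stop y))$ holds in all models, for some $j$.

The equation $p_k=\op{map}_{y\mapsto\ret\top}p_k$ therefore holds in all models if $k\in I$, and fails in the finite powerset model if $k\in J$. By Theorem~\ref{thm:GS}(1), the set of $k$ for which it is derivable contains $I$ and is disjoint from $J$. So this set is $\Sigma^0_1$-complete. \qed

\end{document}
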